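\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\wh}{\widehat}
\newcommand{\db}{\bar\partial}
\newcommand{\mm}{{\bm m,\bm\mu}}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Coupled Eisenstein Series as Cauchy Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
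Bringmann and Nazaroglu obtained mock modular forms of depth two by coupling two
Eisenstein series of weight $\frac32$ and continuing the result to
$\re(s)>-\frac1{20}$. Their proof goes through a double Fourier expansion and
subconvexity for Dirichlet $L$-functions. In this paper, we give a short proof that
needs neither. By Stokes' theorem, the coupled series is the integral of an explicit
kernel against the Wronskian of the two uncoupled series. This integral converges on the
larger half-plane $\re(s)>-\frac14$. At $s=0$ its kernel is a rational function, and
the class number formula for the Fourier coefficients follows by taking residues.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

A mock modular form is a holomorphic function that becomes modular after the addition of
non-holomorphic Eichler integrals. Two classical sources are the Eisenstein series of
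weight $\frac32$ of Zagier \cite{HZ,Za1} and the indefinite theta functions of Zwegers
\cite{Zw}. In depth two, the $\bar\tau$-derivative of the completion may itself contain
completed mock modular forms. Such functions come from theta functions of higher
signature \cite{ABMP} and occur in Vafa--Witten theory \cite{Man}. Bringmann and
Nazaroglu \cite{BN} recently found a construction by Eisenstein series, and our aim is to
simplify the proof of their main theorem.

We begin with the objects of depth one. Write $\tau=u+iv$ and $z=x+iy$ for points of
$\IH$, and let $e(t):=e^{2\pi it}$ and $q^n:=e(n\tau)$. Powers are principal values, and
$\delta_{\mathcal S}$ is the indicator of a statement $\mathcal S$. Let $\Lambda$ be the
set of coprime pairs of integers, let $M_{c,d}\in\SL_2(\IZ)$ have bottom row
$(c,d)\in\Lambda$, and let $\Psi_m$ be the Weil multiplier of Section~\ref{sec:weil}. For
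odd, square-free $m\in\IN$, $\mu\in\IZ/2m\IZ$, and $\re(s)>\frac14$, set
\begin{equation}\label{eq:eis}
\wh f_{m,\mu}(\tau,\bar\tau;s):=\frac12\sum_{(c,d)\in\Lambda}
\Psi_m(M_{c,d})_{0,\mu}\,\varphi_{c,d}(\tau),
\qquad
\varphi_{c,d}(\tau):=\frac{v^s}{|c\tau+d|^{2s}(c\tau+d)^{\frac32}}.
\end{equation}
For $d\mid m$, define $\xi_{d,m}$ modulo $2m$ by $\xi_{d,m}\equiv1\pmod{\frac{2m}d}$ and
$\xi_{d,m}\equiv-1\pmod{2d}$, and put
\[
\Theta_{m,\mu}(\tau):=\sum_{d\mid m}\ \sum_{j\equiv\xi_{d,m}\mu\pmod{2m}}q^{\frac{j^2}{4m}}
=:\sum_{r\ge0}\theta_{m,\mu}(r)q^r,
\qquad
C_m:=\frac{3i}{\pi\sigma(m)}\sqrt{\frac m2}.
\]
Here $\sigma_\rho(m):=\sum_{d\mid m}d^\rho$ and $\sigma:=\sigma_1$. Let $H(N)$ be the
Hurwitz class number, with $H(0)=-\frac1{12}$. For $n\ge0$ in
$\IZ_{m,\mu}:=\IZ-\frac{\mu^2}{4m}$, let
\[
\alpha_{m,\mu}(n):=-\frac{12}{\sigma(m)}\sum_{d\mid m,\ d^2\mid4mn}
d\,H\Big(\frac{4mn}{d^2}\Big),
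\]
and let $\alpha_{m,\mu}(n):=0$ for all other $n$. For $\tau,w\in\IH$, define
\begin{equation}\label{eq:fhat}
\wh f_{m,\mu}(\tau,-w):=\sum_{n\ge0}\alpha_{m,\mu}(n)q^n
+C_m\int_w^{i\infty}\frac{\Theta_{m,\mu}(w')}{(-i(w'+\tau))^{\frac32}}\,dw'.
\end{equation}
For $w=-\bar\tau$ this is the value of \eqref{eq:eis} at $s=0$ (see
Proposition~\ref{prop:eis}).

Now take two pairs $(m_1,\mu_1)$, $(m_2,\mu_2)$ and write $\bm m:=(m_1,m_2)$,
$\bm\mu:=(\mu_1,\mu_2)$. The \emph{coupled Eisenstein series} of \cite{BN} is the
following series, which converges absolutely for $\re(s)>\frac14$:
\begin{multline}\label{eq:coupled}
\wh H_\mm(\tau,\bar\tau;s):=\frac{is}2
\sum_{\substack{(c_1,d_1),(c_2,d_2)\in\Lambda\\ c_1d_2\ne c_2d_1}}
\arctan\bigg(\frac{c_1c_2|\tau|^2+(c_1d_2+c_2d_1)u+d_1d_2}{(c_1d_2-c_2d_1)v}\bigg)\\
\times\prod_{j=1}^2\Psi_{m_j}(M_{c_j,d_j})_{0,\mu_j}\,\varphi_{c_j,d_j}(\tau).
\end{multline}
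Its holomorphic part at $s=0$ is going to be $H_\mm(\tau):=\sum_{n>0}\beta_\mm(n)q^n$,
where $n\in\IZ-\frac{\mu_1^2}{4m_1}-\frac{\mu_2^2}{4m_2}$ and\footnote{Writing
$r=m_j\ell^2$ with $\ell\in\IZ+\frac{\xi_{d,m_j}\mu_j}{2m_j}$ and inserting the
definition of $\alpha_{m,\mu}$ gives the form of $\beta_\mm(n)$ displayed in \cite{BN}.}
\begin{multline}\label{eq:beta}
\beta_\mm(n):=3\sum_{r\ge0}\frac{(\sqrt{n+r}-\sqrt r)^2}{\sqrt{n+r}}
\bigg(\frac{\sqrt{m_2}}{\sigma(m_2)}\,\alpha_{m_1,\mu_1}(n+r)\,\theta_{m_2,\mu_2}(r)\\
-\frac{\sqrt{m_1}}{\sigma(m_1)}\,\alpha_{m_2,\mu_2}(n+r)\,\theta_{m_1,\mu_1}(r)\bigg).
\end{multline}
With $-\frac1{20}$ in place of $-\frac14$, the next statement is \cite[Theorem~1.1]{BN}.

\begin{thm}\label{thm:main}
Suppose that $m_1,m_2\in\IN$ are odd and square-free, $\mu_j\in\IZ/2m_j\IZ$, and
$\tau\in\IH$. The function $s\mapsto\wh H_\mm(\tau,\bar\tau;s)$ extends holomorphically to
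$\Omega:=\{s\in\IC:\re(s)>-\frac14\}$. Its value at $s=0$ is
\begin{multline}\label{eq:value}
\wh H_\mm(\tau,\bar\tau)=H_\mm(\tau)
+C_{m_2}\int_{-\bar\tau}^{i\infty}
\frac{\wh f_{m_1,\mu_1}(\tau,-w)\Theta_{m_2,\mu_2}(w)}{(-i(w+\tau))^{\frac32}}\,dw\\
-C_{m_1}\int_{-\bar\tau}^{i\infty}
\frac{\wh f_{m_2,\mu_2}(\tau,-w)\Theta_{m_1,\mu_1}(w)}{(-i(w+\tau))^{\frac32}}\,dw.
\end{multline}
For every $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\IZ)$, it
satisfies
\begin{equation}\label{eq:modular}
\wh H_\mm(M\tau,M\bar\tau)=(c\tau+d)^3
\sum_{\substack{\nu_1\in\IZ/2m_1\IZ\\ \nu_2\in\IZ/2m_2\IZ}}
\Psi^*_{m_1}(M)_{\mu_1,\nu_1}\Psi^*_{m_2}(M)_{\mu_2,\nu_2}
\wh H_{\bm m,\bm\nu}(\tau,\bar\tau),
\end{equation}
where $*$ is complex conjugation. Hence $H_\mm$ is mock modular of depth two, with shadow
\begin{equation}\label{eq:shadow}
(2v)^{\frac32}\frac{\partial}{\partial\bar\tau}\wh H_\mm(\tau,\bar\tau)
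=C_{m_2}\wh f_{m_1,\mu_1}(\tau,\bar\tau)\Theta_{m_2,\mu_2}(-\bar\tau)
-C_{m_1}\wh f_{m_2,\mu_2}(\tau,\bar\tau)\Theta_{m_1,\mu_1}(-\bar\tau).
\end{equation}
\end{thm}

The proof in \cite{BN}, the only earlier one we know of, computes the Fourier expansion
of \eqref{eq:coupled} for general $s$. This leads to two-dimensional oscillatory
integrals, which are analyzed by Hilbert transforms and a monodromy argument. It also
leads to conditionally convergent shifted convolutions of quadratic $L$-functions, which
are continued with the Phragm\'en--Lindel\"of principle and the Weyl bound of Petrow and
Young \cite{PY}.

We replace these steps by one identity. Let $\db$ be the derivative in the conjugate of
the variable at hand and put $\{F,G\}:=F\,\db G-G\,\db F$. Define the \emph{Wronskian}
\[
W_\mm(z;s):=\big\{\wh f_{m_1,\mu_1}(z,\bar z;s),\,\wh f_{m_2,\mu_2}(z,\bar z;s)\big\},
\]
which continues to $s\in\Omega$ along with its factors, and the kernel
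\begin{equation}\label{eq:kernel}
K_s(\tau,z):=\frac{k_s(X)p_s(X)}{\sqrt X}\cdot
\frac1{\pi(\tau-z)}\Big(\frac{z-\bar z}{\tau-\bar z}\Big)^2,
\qquad X=X(\tau,z):=\frac{4vy}{|\tau-\bar z|^2}.
\end{equation}
Here $k_s$ and $p_s$ are the hypergeometric functions in \eqref{eq:kp}. The first factor
of $K_s$ equals $1$ for $s=0$.

\begin{thm}\label{thm:integral}
Under the assumptions of Theorem~\ref{thm:main}, the integral
\begin{equation}\label{eq:integral}
\int_\IH K_s(\tau,z)\,W_\mm(z;s)\,dx\,dy
\end{equation}
converges absolutely for $s\in\Omega$ and is holomorphic there. For $\re(s)>\frac14$, it
equals $\wh H_\mm(\tau,\bar\tau;s)$.
\end{thm}

The idea is that the arctangent in \eqref{eq:coupled} is a sawtooth function of the angle
between the two cusps $-d_j/c_j$ as seen from $\tau$. We attach a closed one-form to each
cusp, in such a way that the wedge product of two of them integrates to this sawtooth.
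The wedge product is bilinear, so the two sums over cusps separate under the integral
sign.

Several ingredients are borrowed. Our one-form is Green's form of a Poisson kernel and a
resolvent kernel, a standard tool in the theory of period functions \cite{BCD,BLZ,LZ}.
Integrating a wedge of closed forms by Stokes' theorem is familiar from Riemann's
bilinear relations and from Kontsevich's angle forms \cite{Ko}. The kernel $K_0$ is a
half-plane version of the weighted Cauchy kernels that give minimal solutions of the
$\db$-equation \cite{Ch}. Accordingly, \eqref{eq:beta} resembles the formulas of
holomorphic projection (compare \cite{Me}). No theorem from these works is needed below,
and we do not assume any result of \cite{BN}.

In Section~\ref{sec:prelim}, we prove the sawtooth formula and state the classical facts
that we quote. Section~\ref{sec:eis} derives, for completeness, the known properties of
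the series \eqref{eq:eis}. In Section~\ref{sec:coupling}, we write a single term of
\eqref{eq:coupled} as an integral. We sum these integrals in
Section~\ref{sec:continuation} and prove both theorems.

\section*{Notation List}

\begin{itemize}
\item $\alpha_{m,\mu}$, $\beta_\mm$, $\theta_{m,\mu}$: Fourier coefficients, see
Section~\ref{sec:intro}.
\item $g_{m,\mu}$: the $\bar\tau$-derivative of \eqref{eq:eis}, see Section~\ref{sec:eis}.
\item $I$, $I^\flat$, $\calL_{m,\mu}$: analytic and arithmetic parts in depth one, see
\eqref{eq:I} and \eqref{eq:calL}.
\item $K_s$, $k_s$, $p_s$: the kernel and its radial factors, see \eqref{eq:kernel} and
\eqref{eq:kp}.
\item $L(\rho,\Delta)$: Zagier's $L$-function, see \eqref{eq:zagierL}.
\item $\Mob$: the M\"obius function.
\item $\ll$: implied constants may depend on $m$ or $\bm m$ and are uniform for $s$ in
compact subsets of the half-plane under discussion.
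\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic preliminaries}

The following lemma produces the sawtooth. The symbol $\int^*$ stands for the limit of
the integrals over $r_0<|w|<r_1$ as $r_0\to0$ and $r_1\to1$.

\begin{lem}\label{lem:saw}
Let $\omega$ be a smooth, closed, complex-valued one-form on $0<|w|<1$, and write its
restriction to the circle $w=re^{it}$ as $A_r(t)\,dt$. Assume the following.
\begin{enumerate}
\item As $r\to0$, we have $A_r\to\frac1{2\pi}$ uniformly.
\item As $r\to1$, the integral $\int_{-\pi}^{\pi}|A_r(t)|\,dt$ stays bounded, and
$A_r\to0$ uniformly on $\varepsilon\le|t|\le\pi$ for each $\varepsilon>0$.
\end{enumerate}
Let $\omega_j$ be the pullback of $\omega$ under $w\mapsto\lambda_jw$, where
$|\lambda_1|=|\lambda_2|=1$ and $\lambda_1/\lambda_2=e^{i\eta}$ with $0<\eta<2\pi$. Then
\[
\int^*\omega_1\wedge\omega_2=\frac12-\frac\eta{2\pi}.
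\]
\end{lem}

\begin{proof}
After a rotation we may assume $\lambda_2=1$. Let $G(w)$ be the integral of $\omega$
along the counterclockwise arc from $w$ to $e^{i\eta}w$. Since $\omega$ is closed,
$dG=\omega_1-\omega$, and so $d(G\omega)=\omega_1\wedge\omega$. By Stokes' theorem, the
integral over $r_0<|w|<r_1$ is $B(r_1)-B(r_0)$, where
\[
B(r):=\int_{|w|=r}G\omega=\int_0^\eta a_r(h)\,dh,
\qquad a_r(h):=\int_{-\pi}^{\pi}A_r(t)A_r(t+h)\,dt.
\]
By (1), $B(r)\to\frac\eta{2\pi}$ as $r\to0$.

The integral $\int_{|w|=r}\omega$ does not depend on $r$, so it equals $1$ by (1). Thus
$a_r$ has integral $1$ over a period. As $a_r$ is even, $\int_0^\pi a_r(h)\,dh=\frac12$.
If $h$ is at distance at least $2\varepsilon$ from $2\pi\IZ$, then $t$ or $t+h$ is at
distance at least $\varepsilon$ from $2\pi\IZ$. So (2) shows that, as $r\to1$, we have
$a_r(h)\to0$ uniformly for $h$ between $\eta$ and $\pi$. Hence $B(r)\to\frac12$.
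\end{proof}

For $s\in\Omega$ and $0<X<1$, let
$\gamma(s):=\Gamma(s+1)\Gamma(s+\frac32)/\Gamma(2s+\frac32)$ and
\begin{equation}\label{eq:kp}
\begin{split}
k_s(X)&:=\gamma(s)X^s\,{}_2F_1\big(s,s+\tfrac32;2s+\tfrac32;X\big),\\
p_s(X)&:=\gamma(s)X^{s+\frac12}\,{}_2F_1\big(s,s+\tfrac12;2s+\tfrac32;X\big).
\end{split}
\end{equation}
Both are holomorphic in $s$, and $k_0(X)=1$, $p_0(X)=\sqrt X$. By Stirling's formula, the
$j$-th coefficients of the two hypergeometric series are $\ll j^{-1}$ and $\ll j^{-2}$,
respectively. Together with Gauss' evaluation of ${}_2F_1$ at $1$, this gives
\begin{equation}\label{eq:kpbounds}
k_s(X)\ll X^{\re(s)}\big(1+|\log(1-X)|\big),\qquad
p_s(X)\ll X^{\re(s)+\frac12},\qquad \lim_{X\to1}p_s(X)=1.
\end{equation}
We also have the standard identities \cite[\S15.5, \S15.8]{NIST}
\begin{align*}
\tfrac{d}{dX}\big(X^a\,{}_2F_1(a,b;c;X)\big)&=aX^{a-1}\,{}_2F_1(a+1,b;c;X),\\
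{}_2F_1(a,b;c;X)&=(1-X)^{c-a-b}\,{}_2F_1(c-a,c-b;c;X),
\end{align*}
which yield
\begin{equation}\label{eq:ode}
k_s'(X)=\frac{s\,p_s(X)}{X^{\frac32}(1-X)},\qquad
p_s'(X)=\frac{(s+\frac12)\,k_s(X)}{\sqrt X}.
\end{equation}

\subsection{Weil multiplier systems}\label{sec:weil}

The matrices $\Psi_m(M)$, for $M\in\SL_2(\IZ)$, are unitary and indexed by $\IZ/2m\IZ$.
The function $J(M,\tau):=\sqrt{c\tau+d}\,\Psi_m(M)$ satisfies
$J(M'M,\tau)=J(M',M\tau)J(M,\tau)$, and
\[
\Psi_m\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)_{\mu,\nu}
=e\Big(\frac{\mu^2}{4m}\Big)\delta_{\mu=\nu},\qquad
\Psi_m\left(\begin{smallmatrix}-1&0\\0&-1\end{smallmatrix}\right)_{\mu,\nu}
=-i\,\delta_{\mu=-\nu}.
\]
For $c>0$, Shintani's formula \cite[Proposition~1.6]{Sh} reads
\[
\Psi_m\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)_{\nu,\mu}
=\frac{e(-\frac18)}{\sqrt{2mc}}
\sum_{\substack{j\pmod{2mc}\\ j\equiv\nu\pmod{2m}}}
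e\Big(\frac{aj^2-2j\mu+d\mu^2}{4mc}\Big).
\]
For $\nu=0$, we replace $j$ by $d(\mu-j)$ and use $ad\equiv1\pmod c$ to get
\begin{equation}\label{eq:gauss}
\Psi_m(M_{c,d})_{0,\mu}=\frac{e(-\frac18)}{\sqrt{2mc}}
\sum_{\substack{j\pmod{2mc}\\ j\equiv\mu\pmod{2m}}}e\Big(\frac{dj^2}{4mc}\Big).
\end{equation}
Let $T_{(c',d'),\mu}:=\Psi_m(M_{c',d'})_{0,\mu}\,\varphi_{c',d'}$ be a summand of
\eqref{eq:eis}. The cocycle relation and unitarity show that it is even in $(c',d')$ and
that, for $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\IZ)$,
\begin{equation}\label{eq:covariance}
T_{(c',d'),\mu}(M\tau)=(c\tau+d)^{\frac32}\sum_{\nu\in\IZ/2m\IZ}
\Psi_m^*(M)_{\mu,\nu}\,T_{(c',d')M,\nu}(\tau).
\end{equation}

\subsection{Zagier's $L$-functions}

Let $\Delta\equiv0,1\pmod4$. If $\Delta\ne0$, write $\Delta=Df^2$, where $f\in\IN$ and $D$
is a fundamental discriminant or $1$. With $\chi_D:=(\frac D\cdot)$, set
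\begin{equation}\label{eq:zagierL}
L(\rho,\Delta):=L(\rho,\chi_D)\sum_{d\mid f}\frac{\Mob(d)\chi_D(d)}{d^\rho}\,
\sigma_{1-2\rho}\Big(\frac fd\Big),\qquad L(\rho,0):=\zeta(2\rho-1).
\end{equation}
By \cite[Proposition~3]{Za2}, for $\re(\rho)>1$ we have
\begin{equation}\label{eq:Z}
Z(\rho,\Delta):=\sum_{k\ge1}\frac{\#\{j\pmod{2k}:j^2\equiv\Delta\pmod{4k}\}}{k^\rho}
=\frac{\zeta(\rho)}{\zeta(2\rho)}L(\rho,\Delta).
\end{equation}
The function $(\rho-1)L(\rho,\Delta)$ is holomorphic for $\re(\rho)>\frac12$. It is
$\ll1+|\Delta|$ locally uniformly there, by the trivial bound $L(\rho,\chi_D)\ll|D|$ for
$D\neq1$. The sum over $d$ in \eqref{eq:zagierL} equals $1$ if $D=\rho=1$. This and
Dirichlet's class number formula give
\begin{equation}\label{eq:Lat1}
\Res_{\rho=1}L(\rho,\Delta)=\frac12\#\{j\in\IZ:j^2=\Delta\},\qquad
L(1,\Delta)=\frac{\pi H(|\Delta|)}{\sqrt{|\Delta|}}\quad\text{if }\Delta<0.
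\end{equation}
Since $L(1,\chi_D)\ll\log|D|$, we have in particular $H(N)\ll N^{\frac34}$ for $N\ge1$.

\section{Weight $\frac32$ Eisenstein Series}\label{sec:eis}

The results and the method of this section are standard (see \cite{BK,HZ,Za1} and
\cite[Section~3]{BN}). We treat $\wh f_{m,\mu}$ together with
$g_{m,\mu}(\tau;s):=\db\wh f_{m,\mu}(\tau,\bar\tau;s)$. For $\re(s)>\frac14$, the series
\eqref{eq:eis} may be differentiated term by term, because
\begin{equation}\label{eq:dphi}
\db\varphi_{c,d}(\tau)=\frac{is}{2v}\,\frac{c\tau+d}{c\bar\tau+d}\,\varphi_{c,d}(\tau).
\end{equation}

\subsection{The analytic part}

For $t\in\IR$ and $s\in\Omega$, let
\begin{equation}\label{eq:I}
I(t;s):=\int_\IR\frac{e(-tx)\,dx}{(1-ix)^{s+\frac32}(1+ix)^s},\qquad
I^\flat(t;s):=\int_\IR\frac{e(-tx)\,dx}{(1-ix)^{s+\frac12}(1+ix)^{s+1}}.
\end{equation}

\begin{lem}\label{lem:I}
Both integrals are holomorphic in $s\in\Omega$ and are $\ll e^{-\pi|t|}$. For $t>0$, we
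have $I(t;0)=4\pi\sqrt{2t}\,e^{-2\pi t}$. For $t\le0$, we have
\[
I(t;0)=0,\qquad
\frac{\partial I}{\partial s}(t;0)=2\pi\int_1^\infty\frac{e^{2\pi ty}\,dy}{(y+1)^{\frac32}},
\qquad I^\flat(t;0)=\sqrt2\,\pi e^{2\pi t}.
\]
\end{lem}

\begin{proof}
The integrands are $\ll(1+|x|)^{-2\re(s)-\frac32}$, and the bound follows on moving the
path to $\im(x)=-\frac12\sgn(t)$. The values $I(t;0)$ come from Fourier inversion in
$(1-ix)^{-\frac32}=\int_0^\infty4\pi\sqrt{2t}\,e^{-2\pi t}e(tx)\,dt$. For $t\le0$, we push
the path upwards. Then $I^\flat(t;0)$ is given by the residue at $x=i$, while for small $s$
the cut from $i$ to $i\infty$ contributes
$I(t;s)=2\sin(\pi s)\int_1^\infty(y+1)^{-s-\frac32}(y-1)^{-s}e^{2\pi ty}\,dy$.
\end{proof}

\subsection{The arithmetic part}

For $n\in\IZ_{m,\mu}$ and $\re(s)>\frac14$, let
\begin{equation}\label{eq:calL}
\calL_{m,\mu}(n;s):=e\big(\tfrac18\big)\sum_{c\ge1}c^{-2s-\frac32}
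\sum_{\substack{d\pmod c\\ \gcd(c,d)=1}}\Psi_m(M_{c,d})_{0,\mu}\,e\Big(\frac{nd}c\Big).
\end{equation}

\begin{lem}\label{lem:L}
The function $s\calL_{m,\mu}(n;s)$ extends holomorphically to $\Omega$, where it is
$\ll1+|n|$. If $n>0$, then $\calL_{m,\mu}(n;s)$ is regular at $s=0$. Moreover,
\[
\calL_{m,\mu}(n;0)=-\frac{\alpha_{m,\mu}(n)}{4\pi\sqrt{2n}}\quad(n>0),\qquad
\Res_{s=0}\calL_{m,\mu}(n;s)=\frac{C_m}{2\pi i}\,\theta_{m,\mu}(-n)\quad(n\le0).
\]
\end{lem}

\begin{proof}
Put $\rho:=2s+1$ and $\Delta:=-4mn$, so that $\Delta\equiv\mu^2\pmod{4m}$. After
\eqref{eq:gauss} is inserted, the sum over $d$ is a Ramanujan sum, equal to the sum of
$k\Mob(\frac ck)$ over the common divisors $k$ of $c$ and $\frac{j^2-\Delta}{4m}$. Hence
\[
\calL_{m,\mu}(n;s)=\frac1{\sqrt{2m}\,\zeta(\rho)}\sum_{k\ge1}
\frac{\#\{j\pmod{2mk}:j\equiv\mu\pmod{2m},\ j^2\equiv\Delta\pmod{4mk}\}}{k^\rho}.
\]
Let $Y_p$ and $Z_p(\Delta)$ be the Euler factors at $p$ of the last sum and of
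$Z(\rho,\Delta)$, written in $t:=p^{-\rho}$. They agree if $p\nmid m$. If $p\mid m$, then
$p$ is odd, and the coefficient of $t^h$ in $Y_p$ counts the square roots of $\Delta$ modulo
$p^{h+1}$ that are $\equiv\mu\pmod p$. Thus
\[
\big(Y_p,\,Z_p(\Delta)\big)=
\begin{cases}
\big(\frac1{1-t},\ \frac{1+t}{1-t}\big)&\text{if }p\nmid\Delta,\\
(1,\ 1+t)&\text{if }p\,\|\,\Delta,\\
\big(1+ptZ_p(\frac\Delta{p^2}),\ 1+t+pt^2Z_p(\frac\Delta{p^2})\big)&\text{if }p^2\mid\Delta,
\end{cases}
\]
by Hensel's lemma in the first case and by writing $j=pj'$ in the others. In each case,
$(1+t)Y_p=Z_p(\Delta)+\delta_{p^2\mid\Delta}\,ptZ_p(\frac\Delta{p^2})$. Dividing $\Delta$
by a square prime to $p$ does not change $Z_p(\Delta)$. So the product over $p$ and
\eqref{eq:Z} give
\[
\calL_{m,\mu}(n;s)=\frac1{\sqrt{2m}\,\sigma_{-\rho}(m)\zeta(2\rho)}
\sum_{d\mid m,\ d^2\mid\Delta}d^{1-\rho}L\Big(\rho,\frac\Delta{d^2}\Big).
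\]
The continuation and the bound follow, and \eqref{eq:Lat1} yields the value for $n>0$. For
$n\le0$, it yields the residue
\[
\frac{C_m}{2\pi i}\,\#\{j\in\IZ:j^2=\Delta\}\cdot\#\{d\mid m:d^2\mid\Delta\}.
\]
If $j^2=\Delta$, then $j\equiv\mu\pmod2$ and $j\equiv\pm\mu\pmod p$ for each $p\mid m$,
where both signs hold exactly if $p\mid j$. So $j\equiv\xi_{d,m}\mu\pmod{2m}$ for exactly
$\#\{d\mid m:d^2\mid\Delta\}$ divisors $d$ of $m$. The product of the two counts is
therefore $\theta_{m,\mu}(-n)$.
\end{proof}

\subsection{The analytic continuation}

\begin{prop}\label{prop:eis}
The functions $\wh f_{m,\mu}(\tau,\bar\tau;s)$ and $g_{m,\mu}(\tau;s)$ extend to continuous
functions on $\IH\times\Omega$ that are holomorphic in $s$. For $v\ge\frac12$, we have
\begin{equation}\label{eq:growth}
\wh f_{m,\mu}(\tau,\bar\tau;s)-\delta_{\mu=0}v^s\ll v^{-\re(s)-\frac12},\qquad
g_{m,\mu}(\tau;s)-\delta_{\mu=0}\frac{is}2v^{s-1}\ll v^{-\re(s)-\frac32}.
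\end{equation}
Their values at $s=0$ are $\wh f_{m,\mu}(\tau,\bar\tau)$, as defined in \eqref{eq:fhat},
and $(2v)^{-\frac32}C_m\Theta_{m,\mu}(-\bar\tau)$.
\end{prop}

\begin{proof}
Let $\re(s)>\frac14$. We combine the terms $\pm(c,d)$ in \eqref{eq:eis}. For $c\ge1$ and
$\tau+\frac dc=v(x+i)$, we have
\[
\varphi_{c,d}(\tau)=\frac{e(-\frac38)\,c^{-2s-\frac32}v^{-s-\frac32}}
{(1-ix)^{s+\frac32}(1+ix)^s},\qquad
\frac{c\tau+d}{c\bar\tau+d}=-\frac{1-ix}{1+ix}.
\]
Moreover, $d\mapsto d+c$ multiplies \eqref{eq:gauss} by $e(\frac{\mu^2}{4m})$. Poisson
summation in each class of $d$ modulo $c$, together with \eqref{eq:dphi}, gives
\begin{align*}
\wh f_{m,\mu}(\tau,\bar\tau;s)&=\delta_{\mu=0}v^s
-v^{-s-\frac12}\sum_{n\in\IZ_{m,\mu}}\calL_{m,\mu}(n;s)I(nv;s)e(nu),\\
g_{m,\mu}(\tau;s)&=\delta_{\mu=0}\frac{is}2v^{s-1}
+\frac i2v^{-s-\frac32}\sum_{n\in\IZ_{m,\mu}}s\calL_{m,\mu}(n;s)I^\flat(nv;s)e(nu).
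\end{align*}
By Lemmas~\ref{lem:I} and \ref{lem:L}, every summand is holomorphic on $\Omega$, since a
pole of $\calL_{m,\mu}(n;s)$ meets a zero of $I(nv;s)$. Every summand is also
$\ll(1+|n|)e^{-\pi|n|v}$, where for the first series we use the maximum principle near
$s=0$. This proves the continuation and \eqref{eq:growth}.

At $s=0$, the two lemmas turn the second expansion into
$(2v)^{-\frac32}C_m\sum_r\theta_{m,\mu}(r)e(-r\bar\tau)$. In the first, the term
$\delta_{\mu=0}=\alpha_{m,\mu}(0)$ and the terms with $n>0$ give
$\sum_{n\ge0}\alpha_{m,\mu}(n)q^n$. The terms with $n=-r\le0$ give
\[
\frac{iC_m}{\sqrt v}\sum_{r\ge0}\theta_{m,\mu}(r)e(-ru)
\int_1^\infty\frac{e^{-2\pi rvy}\,dy}{(y+1)^{\frac32}},
\]
which is the second term of \eqref{eq:fhat} for $w=-\bar\tau$, parametrized by
$w'=-u+ivy$.
\end{proof}

\section{An Integral Formula for the Coupling}\label{sec:coupling}

Fix $\tau\in\IH$ and $(c_1,d_1),(c_2,d_2)\in\Lambda$ with $c_1d_2\ne c_2d_1$. Write
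$\varphi_j:=\varphi_{c_j,d_j}$ and
\[
\lambda_j:=\frac{c_j\bar\tau+d_j}{c_j\tau+d_j},\qquad
\frac{\lambda_1}{\lambda_2}=:e^{i\eta}\quad\text{with }0<\eta<2\pi.
\]
With $R:=(c_1\bar\tau+d_1)(c_2\tau+d_2)$ we have $e^{i\eta}=R/\bar R$, and the arctangent
in \eqref{eq:coupled} is
\begin{equation}\label{eq:arctan}
\arctan\Big(-\frac{\re(R)}{\im(R)}\Big)=\arctan\Big(-\cot\frac\eta2\Big)=\frac{\eta-\pi}2.
\end{equation}
In this section, $w:=\frac{z-\tau}{z-\bar\tau}$ is the disc coordinate centered at $\tau$.
Note that $X(\tau,z)=1-|w|^2$.

\begin{prop}\label{prop:pair}
For $\re(s)>\frac14$, we have
\[
\int^*K_s(\tau,z)\,\{\varphi_1,\varphi_2\}(z)\,dx\,dy
=is(\eta-\pi)\,\varphi_1(\tau)\varphi_2(\tau).
\]
\end{prop}

\begin{proof}
On the punctured disc, define
\begin{gather*}
P(w):=\frac{X^s}{(1-w)^{s+\frac32}(1-\bar w)^s},\qquad
P^\flat(w):=\frac{X^{s+\frac12}}{(1-w)^{s+\frac12}(1-\bar w)^{s+1}},\\
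\omega:=\frac1{2\pi i}\Big(p_s(X)P\,\frac{dw}w-k_s(X)P^\flat\,d\bar w\Big).
\end{gather*}
We first check that Lemma~\ref{lem:saw} applies to $\omega$. Logarithmic differentiation
gives
\begin{equation}\label{eq:dP}
\frac{\partial P}{\partial\bar w}=\frac{sP^\flat}{X^{\frac32}},\qquad
\frac{\partial P^\flat}{\partial w}=\frac{(s+\frac12)P}{\sqrt X}.
\end{equation}
So $\omega$ is closed, because by \eqref{eq:ode}
\[
\frac1w\frac{\partial(p_sP)}{\partial\bar w}+\frac{\partial(k_sP^\flat)}{\partial w}
=\bigg(\frac{(s+\frac12)k_s}{\sqrt X}-p_s'\bigg)P
+\bigg(\frac{s\,p_s}{X^{\frac32}}-(1-X)k_s'\bigg)\frac{P^\flat}w=0.
\]
On the circle $w=re^{it}$ we have $A_r=\frac1{2\pi}(p_sP+\bar wk_sP^\flat)$. By
\eqref{eq:kpbounds}, this tends uniformly to $\frac1{2\pi}$ as $r\to0$. For $r\ge\frac12$
and $|t|\le\pi$, we have $|1-w|\gg X+|t|$, and thus
\[
A_r(t)\ll\frac{X^{2\re(s)+\frac12}}{(X+|t|)^{2\re(s)+\frac32}}.
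\]
This implies condition (2) of the lemma. Hence
$\int^*\omega_1\wedge\omega_2=\frac{\pi-\eta}{2\pi}$.

It remains to write this integral in terms of $z$. Let $P_j(w):=P(\lambda_jw)$. The first
equation in \eqref{eq:dP} gives
\[
\omega_j=\frac1{2\pi i}\bigg(p_sP_j\frac{dw}w-\frac{X^{\frac32}k_s}s\,\db P_j\,d\bar w\bigg),
\qquad
\omega_1\wedge\omega_2=\frac{X^{\frac32}k_sp_s}{4\pi^2s}\,\{P_1,P_2\}\,
\frac{dw}w\wedge d\bar w.
\]
From $c_jz+d_j=(c_j\tau+d_j)\frac{1-\lambda_jw}{1-w}$ and $y=\frac{vX}{|1-w|^2}$, we get
\[
\varphi_j(z)=\varphi_j(\tau)(1-w)^{\frac32}P_j(w).
\]
The branches match since both sides are continuous and agree at $w=0$. The factor
$(1-w)^{\frac32}$ is holomorphic, so
$\{\varphi_1,\varphi_2\}\,d\bar z=\varphi_1(\tau)\varphi_2(\tau)(1-w)^3\{P_1,P_2\}\,d\bar w$.
Finally,
\[
\frac{dw}w=\frac{(1-w)\,dz}{z-\tau},\qquad \frac X{1-w}=\frac{z-\bar z}{\tau-\bar z},
\qquad dz\wedge d\bar z=-2i\,dx\wedge dy.
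\]
Altogether,
$K_s(\tau,z)\{\varphi_1,\varphi_2\}\,dx\wedge dy
=-2\pi is\,\varphi_1(\tau)\varphi_2(\tau)\,\omega_1\wedge\omega_2$,
and the claim follows.
\end{proof}

\section{Analytic Continuation of the Coupled Eisenstein Series}\label{sec:continuation}

\subsection{The integral representation}

A single estimate justifies both the summation of Proposition~\ref{prop:pair} and the
continuation. Call a measurable function $\Phi:\IH\to[0,\infty)$ \emph{admissible} if it is
$\SL_2(\IZ)$-invariant and $\Phi(z)\ll y$ on the standard fundamental domain $\mathcal F$.
Recall that, for $a>1$, the invariant function
\[
E(z,a):=\frac12\sum_{(c,d)\in\Lambda}\im(M_{c,d}z)^a
\]
is continuous, and that $0\le E(z,a)-y^a\ll_a y^{1-a}$ on $\mathcal F$.

\begin{lem}\label{lem:majorant}
If $\Phi$ is admissible, $\tau\in\IH$, and $\mathcal C\subset\Omega$ is compact, then
\[
\int_\IH\sup_{s\in\mathcal C}|K_s(\tau,z)|\,y^{-\frac52}\Phi(z)\,dx\,dy<\infty.
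\]
\end{lem}

\begin{proof}
Choose $1<a<b$ with $b\le2\re(s)+\frac32$ on $\mathcal C$. Then $\Phi(z)\ll E(z,a)$ on
$\mathcal F$, and hence on $\IH$. Using $|\tau-\bar z|^2=\frac{4vy}X$,
$|\tau-z|=\sqrt{1-X}\,|\tau-\bar z|$, and \eqref{eq:kpbounds}, we find
\[
|K_s(\tau,z)|\,y^{-\frac52}\ll_\tau\frac{1+|\log(1-X)|}{\sqrt{1-X}}\,\frac{X^b}{y^2}.
\]
The first factor is integrable near $z=\tau$ and bounded elsewhere, so we may drop it.
Following Selberg \cite{Se}, we use the $\SL_2(\IR)$-invariance of $X(\tau,z)$ and of
$y^{-2}dx\,dy$ in each term of $E(z,a)$ to get
\[
\int_\IH X(\tau,z)^bE(z,a)\frac{dx\,dy}{y^2}
=E(\tau,a)\int_\IH X(i,z)^by^a\frac{dx\,dy}{y^2}
\ll_\tau\int_0^\infty\frac{y^{a+b-2}\,dy}{(1+y)^{2b-1}}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
By Proposition~\ref{prop:eis}, the Wronskian
$W_\mm=\wh f_{m_1,\mu_1}g_{m_2,\mu_2}-\wh f_{m_2,\mu_2}g_{m_1,\mu_1}$ is holomorphic in
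$s\in\Omega$. By \eqref{eq:covariance} and the chain rule, replacing $z$ by $Mz$ multiplies
the vector $(W_\mm)_{\bm\mu}$ by $(cz+d)^3(c\bar z+d)^2$ times the unitary matrix
$\Psi^*_{m_1}(M)\otimes\Psi^*_{m_2}(M)$. This holds for $\re(s)>\frac14$, and so on all of
$\Omega$. When we insert \eqref{eq:growth}, the two products of main terms cancel, leaving
\[
W_\mm(z;s)\ll y^{-\frac32}+y^{-2\re(s)-2}\ll y^{-\frac32}\qquad\text{on }\mathcal F.
\]
Thus $y^{\frac52}\sup_{s\in\mathcal C}(\sum_{\bm\mu}|W_\mm(z;s)|^2)^{\frac12}$ is
admissible for every compact $\mathcal C\subset\Omega$. By Lemma~\ref{lem:majorant}, the
integrand of \eqref{eq:integral} has an integrable majorant independent of
$s\in\mathcal C$. This proves absolute convergence and holomorphy.

Now fix $s$ with $a:=\re(s)+\frac34>1$. Since $\{\varphi_{c_1,d_1},\varphi_{c_2,d_2}\}=0$
for $(c_1,d_1)=\pm(c_2,d_2)$, we have
\begin{equation}\label{eq:Wsum}
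W_\mm(z;s)=\frac14\sum_{c_1d_2\ne c_2d_1}
\Psi_{m_1}(M_{c_1,d_1})_{0,\mu_1}\Psi_{m_2}(M_{c_2,d_2})_{0,\mu_2}
\{\varphi_{c_1,d_1},\varphi_{c_2,d_2}\}(z).
\end{equation}
By \eqref{eq:dphi}, this series is majorized by $|s|y^{-\frac52}\Phi(z)$, where
\[
\Phi(z):=\frac14\sum_{c_1d_2\ne c_2d_1}\im(M_{c_1,d_1}z)^a\,\im(M_{c_2,d_2}z)^a
\le E(z,a)^2-y^{2a}.
\]
The function $\Phi$ is invariant, and the right-hand side is $\ll y$ on $\mathcal F$. So
Lemma~\ref{lem:majorant} allows us to integrate \eqref{eq:Wsum} against $K_s$ term by
term. By Proposition~\ref{prop:pair} and \eqref{eq:arctan}, the result is
\eqref{eq:coupled}.
\end{proof}

\subsection{The value at $s=0$}

To evaluate \eqref{eq:integral} at $s=0$, we need two elementary integrals. Let
$\psi(t):=1-(1+t)e^{-t}$, which is positive for $t>0$.

\begin{lem}\label{lem:elementary}
For $n\in\IR$ and $y\ne v$, we have
\begin{equation}\label{eq:xint}
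\int_\IR K_0(\tau,z)e(nz)\,dx=2iq^n\big(\delta_{y>v}-\delta_{n>0}\,\psi(4\pi ny)\big).
\end{equation}
For $n>0$ and $r\ge0$, we have
\begin{equation}\label{eq:yint}
\int_0^\infty\frac{\psi(4\pi ny)e^{-4\pi ry}}{(2y)^{\frac32}}\,dy
=\frac\pi{\sqrt2}\,\frac{(\sqrt{n+r}-\sqrt r)^2}{\sqrt{n+r}}.
\end{equation}
\end{lem}

\begin{proof}
With $t:=z-\tau$, the first integral is
\[
-\frac{q^n}\pi\int_{\im(t)=y-v}\frac{(2iy)^2\,e(nt)}{t\,(t-2iy)^2}\,dt.
\]
The pole at $0$ has residue $1$ and lies below the path exactly if $y>v$. The pole at $2iy$
has residue $\psi(4\pi ny)-1$ and always lies above the path. Closing the path downwards
for $n\le0$ and upwards for $n>0$ gives \eqref{eq:xint}.

With $t:=4\pi y$, the second integral is
\[
\sqrt{\frac\pi2}\int_0^\infty
\frac{e^{-rt}-e^{-(n+r)t}-nte^{-(n+r)t}}{t^{\frac32}}\,dt
=\frac\pi{\sqrt2}\Big(2\sqrt{n+r}-2\sqrt r-\frac n{\sqrt{n+r}}\Big),
\]
where we used $\int_0^\infty(1-e^{-ct})t^{-\frac32}dt=2\sqrt{\pi c}$ for $c\ge0$. This is
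\eqref{eq:yint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:integral} provides the continuation to $\Omega$. To prove
\eqref{eq:value}, parametrize the path there by $w=2iy-\tau$ with $y\ge v$. By definition,
\begin{align*}
\Theta_{m,\mu}(w)&=\sum_{r\ge0}\theta_{m,\mu}(r)e^{-4\pi ry}q^{-r},\\
\wh f_{m,\mu}(\tau,-w)&=\sum_{n\ge0}\alpha_{m,\mu}(n)q^n
+2iC_m\sum_{r\ge0}\theta_{m,\mu}(r)q^{-r}\int_y^\infty\frac{e^{-4\pi rt}}{(2t)^{\frac32}}\,dt.
\end{align*}
These series converge absolutely, with bounds independent of $y\ge v$. Multiplying them
out, we get
\begin{equation}\label{eq:Wn}
\frac{C_{m_2}\wh f_{m_1,\mu_1}(\tau,-w)\Theta_{m_2,\mu_2}(w)
-C_{m_1}\wh f_{m_2,\mu_2}(\tau,-w)\Theta_{m_1,\mu_1}(w)}{(-i(w+\tau))^{\frac32}}
=\sum_nW_n(y)q^n.
\end{equation}
Here $n\in\IZ-\frac{\mu_1^2}{4m_1}-\frac{\mu_2^2}{4m_2}$, the functions $W_n$ do not depend
on $\tau$, and $\sum_n|W_n(y)q^n|\ll_vy^{-\frac32}$ for $y\ge v$. For $n>0$, only the
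holomorphic parts of the $\wh f_{m_j,\mu_j}$ contribute, so that
\begin{equation}\label{eq:Wpos}
W_n(y)=\sum_{r\ge0}\frac{e^{-4\pi ry}}{(2y)^{\frac32}}
\big(C_{m_2}\alpha_{m_1,\mu_1}(n+r)\theta_{m_2,\mu_2}(r)
-C_{m_1}\alpha_{m_2,\mu_2}(n+r)\theta_{m_1,\mu_1}(r)\big).
\end{equation}

Taking $\tau=z$ and $w=-\bar z$ in \eqref{eq:Wn}, we see from Proposition~\ref{prop:eis}
that $W_\mm(z;0)=\sum_nW_n(y)e(nz)$ on $\IH$. We insert this into \eqref{eq:integral} and
integrate over $x$ first. For fixed $y\neq v$, the series converges uniformly and $K_0$ is
integrable in $x$. So \eqref{eq:xint} applies term by term and gives
\[
\wh H_\mm(\tau,\bar\tau)=2i\int_v^\infty\sum_nW_n(y)q^n\,dy
-2i\int_0^\infty\sum_{n>0}\psi(4\pi ny)W_n(y)q^n\,dy.
\]
By \eqref{eq:Wn} and $dw=2i\,dy$, the first term is the difference of the two integral
terms in \eqref{eq:value}. In the second term we insert \eqref{eq:Wpos} and apply
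\eqref{eq:yint} to each summand. This is allowed because
$(\sqrt{n+r}-\sqrt r)^2\le\frac{n^2}{n+r}$ and $H(N)\ll N^{\frac34}$, so that the sum of
the integrals of the absolute values is
\[
\ll\sum_{n>0}n^2|q^n|\sum_{m\in\{m_1,m_2\}}\sum_{j\in\IZ}
\Big(n+\frac{j^2}{4m}\Big)^{-\frac34}<\infty.
\]
Since $-2i\frac\pi{\sqrt2}C_m=\frac{3\sqrt m}{\sigma(m)}$, the second term equals
$\sum_{n>0}\beta_\mm(n)q^n$. This proves \eqref{eq:value}, and the same estimate shows that
$H_\mm$ is holomorphic on $\IH$.

The integrands in \eqref{eq:value} are holomorphic in $\tau$ and $w$. Thus
$\frac\partial{\partial\bar\tau}$ acts only on the lower limits, which gives
\eqref{eq:shadow}. Finally, the quantity $R$ in \eqref{eq:arctan}, formed at $M\tau$, is
$|c\tau+d|^{-2}$ times the one formed at $\tau$ with the pairs $(c_j,d_j)M$. The two
arctangents therefore agree, and \eqref{eq:covariance} shows that the series
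\eqref{eq:coupled} transforms as in \eqref{eq:modular} for $\re(s)>\frac14$. By the identity
theorem, the transformation law holds at $s=0$ as well.
\end{proof}

\end{document}
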